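\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bv}[1]{\mathbf{#1}}

\begin{document}

\title{Capacity of the Gaussian Two-way Relay Channel to within 0.12 Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the full-duplex Gaussian two-way relay channel without a direct link. Nam, Chung and Lee showed that its cut-set bound is achievable to within $\frac12$ bit per user, and later work lowered the constant to about $0.266$ bit. We prove that $0.12$ bit suffices, for both users at once and for all channel parameters. The scheme combines scaled lattice codes and quantization with a two-step transmission in which the sources save power by using feedback from the relay. We also prove an outer bound, valid for adaptive encoders, which shows that the best possible constant exceeds $0.029$ bit.
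\end{abstract}

\section{Introduction}

In the two-way relay channel (TRC), two source nodes that cannot hear each other exchange messages through a relay. The capacity region of the Gaussian TRC is unknown, and the usual measure of progress is the distance from the cut-set bound. Let $\Gamma$ be the smallest number such that, on every Gaussian TRC, both users can simultaneously come within $\Gamma$ of their cut-set rates.

Wilson, Narayanan, Pfister and Sprintson \cite{Wilson} achieved $\frac12\log(\frac12+{\rm SNR})$ on the symmetric channel by letting the relay decode a sum of lattice codewords. They improved this rate at moderate signal to noise ratios (SNRs) by time sharing with joint decoding. Nam, Chung and Lee \cite{NCL} treated arbitrary parameters and proved $\Gamma\le\frac12$ bit; their journal version also gives a sum-rate gap of $\log_2\frac32$ bit. Compression at the relay likewise gives $\frac12$ bit per user \cite{GTN,NNC}. Ghasemi-Goojani and Behroozi \cite{GB} took concave envelopes of the lattice rates and reported gaps of $0.2654$ and $0.2658$ bit for the two users and $0.334$ bit for the sum. These are the smallest earlier constants that we know of.

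In this paper we prove
\[
0.029\text{ bit}<\Gamma<0.12\text{ bit}.
\]
The upper bound is the main result, and it implies a sum-rate gap below $0.24$ bit. It is reached in two stages. First, we use the scaled lattice codes of Zhu and Gastpar \cite{ZG} with time sharing and power control. We show that the worst-case gap of this family is exactly $\frac1{4e}$ nat, or $0.1327$ bit. Second, we use the fact that a user operating below its cut-set rate leaves part of the downlink idle. The relay can spend this spare rate on describing its noisy observation, and the sources can use the description as feedback.

Our feedback step is a relative of the multiple-access schemes of Ozarow \cite{Ozarow} and of Lapidoth and Wigger \cite{LW}. Feedback compressed with side information appears in \cite{SS}, and the downlink follows the binning of \cite{NCL,Tuncel}. What makes these ideas useful here is that the feedback also delivers part of each message, so only its noise content costs downlink rate. Our converse charges the relay for the same noise content, an idea used for the one-way relay channel by Wu and \"Ozg\"ur \cite{WO}.

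Section \ref{sec:model} fixes the model. Section \ref{sec:outer} proves the outer bound. Section \ref{sec:inner} gives the achievable region and bounds its gap, and Section \ref{sec:concl} states what remains open.

\section{System Model}\label{sec:model}

We use the model of \cite{NCL}. Node $i\in\{1,2\}$ has a message $W_i$ of rate $R_i$, and the messages are independent and uniform. At time $t=1,\dots,n$, the relay and the source nodes receive
\[
Y_{R,t}=X_{1,t}+X_{2,t}+Z_{R,t},\qquad Y_{i,t}=X_{R,t}+Z_{i,t}.
\]
The noises are independent, white and Gaussian, with variances $\sigma_R^2$ and $\sigma_i^2$. We scale the uplink so that $\sigma_R^2=1$. Encoders may be adaptive: $X_{i,t}$ is a function of $(W_i,Y_i^{t-1})$, and $X_{R,t}$ is a function of $Y_R^{t-1}$. With bold letters for vectors, the power constraints are $\|\bv X_i\|^2\le nP_i$ and $\|\bv X_R\|^2\le nP_R$. Node $i$ decodes the other message from $(W_i,\bv Y_i)$. The capacity region is the closure of the set of rate pairs attainable with vanishing average error probability. It is convex by time sharing.

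Rates are in nats unless bits are named. Put
\[
C(x)=\tfrac12\ln(1+x),\qquad D_1=C(P_R/\sigma_2^2),\qquad D_2=C(P_R/\sigma_1^2),
\]
so that $D_i$ is the capacity of the downlink that carries $W_i$.

\section{An upper bound for the capacity region}\label{sec:outer}

The cut-set bound \cite{NCL} is
\[
R_i\le\bar R_i\triangleq\min\{C(P_i),D_i\},\qquad i=1,2.
\]
Thus $\Gamma$ is the least $g$ for which $([\bar R_1-g]^+,[\bar R_2-g]^+)$ lies in the capacity region for all channel parameters, where $[x]^+=\max\{x,0\}$. The following bound is designed for $P_1\gg P_2$.

\begin{theorem}\label{th:outer}
Let $\bar C=C\big((\sqrt{P_1}+\sqrt{P_2})^2\big)$. For every $\theta\in[0,1]$, all pairs in the capacity region satisfy
\begin{align}
2R_1+R_2\le{}&\bar C+D_1+C(\sigma_2^2/\sigma_1^2)+C\big((1-\theta)^2P_2\big)\nonumber\\
&+C\Big(\theta^2P_2+2\theta\sqrt{2P_2(\bar C-R_1)}\Big).\label{eq:outer}
\end{align}
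\end{theorem}

\begin{IEEEproof}
Write $W=(W_1,W_2)$, $\bv Y=\bv Y_R$, $\bv Z=\bv Z_R$ and $V_t=(Y_{1,t},Y_{2,t})$. Fano's inequality gives
\[
I(W_1;\bv Y_2|W_2)\ge nR_1-o(n),\qquad I(W_2;\bv Y_1|W_1)\ge nR_2-o(n).
\]
Let $\bv s(w,\bv v)$ be the value of $\bv X_1+\bv X_2$ when $(W,\bv V)=(w,\bv v)$, and let $\phi$ be the standard Gaussian density on $\mathbb R^n$. The joint density of $(W,\bv Y,\bv V)$ is $p(w)\phi(\bv y-\bv s(w,\bv v))$ times a factor that does not involve $w$. The same holds for every initial segment of the block. Hence
\[
p_{\bv v}(\bv y)\triangleq\sum_w p(w)\phi(\bv y-\bv s(w,\bv v))=\prod_t p(y_t|y^{t-1},v^t).
\]
Since $V_t$ is independent of $W$ given $(Y^{t-1},V^{t-1})$, the chain rule gives
\begin{align}
I(W;\bv Y,\bv V)&=-E\ln p_{\bv V}(\bv Y)-h(\bv Z)\le n\bar C,\label{eq:I}\\
H\triangleq\sum_t h(Y_t|Y^{t-1},V^t,W_2)&=h(\bv Z)+I(W_1;\bv Y,\bv V|W_2)\nonumber\\
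&\ge h(\bv Z)+nR_1-o(n).\label{eq:H}
\end{align}

\emph{Step 1: the noise content of the downlink.} The variables $(W,\bv Z,V^{t-1})$ determine $X_{R,t}$, so $h(\bv V|W,\bv Z)=h(\bv Z_1)+h(\bv Z_2)$. Also,
\[
h(\bv V|W)\le h(\bv Y_2|W_2)-I(W_1;\bv Y_2|W_2)+h(\bv Z_1-\bv Z_2).
\]
Therefore
\begin{equation}
I(\bv Z;\bv V|W)\le n\big(D_1-R_1+C(\sigma_2^2/\sigma_1^2)\big)+o(n).\label{eq:waste}
\end{equation}

\emph{Step 2: a posterior sample.} Draw $W'$ from the conditional law of $W$ given $(\bv Y,\bv V)$, conditionally independently of $W$. Then $\bv Z'=\bv Y-\bv s(W',\bv V)$ has the law of $\bv Z$. Put $\xi=\frac1nE\langle\bv Z',\bv X_2\rangle$.

Fix a real $\beta$. The $t$th factor of $p_{\bv V}(\bv Y+\beta\bv X_2)$, as a function of $Y_t$, is a probability density determined by $(Y^{t-1},V^t,W_2)$. Thus $H\le-E\ln p_{\bv V}(\bv Y+\beta\bv X_2)$. For any vector $\bv d$,
\[
\frac{p_{\bv v}(\bv y+\bv d)}{p_{\bv v}(\bv y)}
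=E\Big[e^{-\langle\bv Z',\bv d\rangle-\|\bv d\|^2/2}\,\Big|\,\bv Y=\bv y,\bv V=\bv v\Big].
\]
Jensen's inequality, the conditional independence of $W'$ and $W$, and (\ref{eq:I}) now give
\[
H\le h(\bv Z)+n\big(\bar C+\beta\xi+\beta^2P_2/2\big).
\]
Taking $\beta=-\xi/P_2$ and using (\ref{eq:H}), we obtain
\begin{equation}
\xi^2\le2P_2(\bar C-R_1)+o(1).\label{eq:xi}
\end{equation}

\emph{Step 3: an observation with less interference.} Let $\tilde{\bv Y}=\bv Y-\theta\bv X_2$. The pair $(W_i,V^t)$ determines $X_i^t$, so
\begin{align*}
I(W_1;\tilde{\bv Y},\bv V)
&\ge\sum_t\Big[h(\tilde Y_t|\tilde Y^{t-1},V^t)-h(\tilde Y_t|\tilde Y^{t-1},V^t,W_1)\Big]\\
&\ge H-\sum_t h\big((1-\theta)X_{2,t}+Z_t\big).
\end{align*}
Adding $I(W_2;\tilde{\bv Y},\bv V|W_1)\ge nR_2-o(n)$ gives
\begin{equation}
I(W;\tilde{\bv Y},\bv V)\ge n\big(R_1+R_2-C((1-\theta)^2P_2)\big)-o(n).\label{eq:low}
\end{equation}
In the other direction, $W'\to(\bv Y,\bv V)\to\tilde{\bv Y}$ is a Markov chain, so
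\[
h(\tilde{\bv Y}|\bv V)=I(W';\tilde{\bv Y}|\bv V)+h(\tilde{\bv Y}|W',\bv V)
\le I(W;\bv Y|\bv V)+h(\bv Z'-\theta\bv X_2).
\]
Moreover, $h(\tilde{\bv Y}|W,\bv V)=h(\bv Z)-I(\bv Z;\bv V|W)$. With (\ref{eq:I}), these yield
\begin{equation}
I(W;\tilde{\bv Y},\bv V)\le n\bar C+I(\bv Z;\bv V|W)+nC\big(\theta^2P_2+2\theta|\xi|\big).\label{eq:up}
\end{equation}
Combining (\ref{eq:waste})--(\ref{eq:up}) proves (\ref{eq:outer}).
\end{IEEEproof}

\begin{corollary}
$\Gamma\ge0.0202$ nat, which is more than $0.029$ bit.
\end{corollary}

\begin{IEEEproof}
Take $P_2=8/5$ and $\theta=3/8$, and choose the downlinks so that $D_i=C(P_i)$. Substitute $R_i=C(P_i)-g$ in (\ref{eq:outer}) and let $P_1\to\infty$. Then $\bar C-C(P_1)\to0$ and $\sigma_2^2/\sigma_1^2=P_2/P_1\to0$, which leaves
\[
3g\ge\frac12\ln\frac{1.6}{1.225+0.75\sqrt{3.2g}}.
\]
This fails at $g=0.0202$, where the left side is $0.0606$ and the right side exceeds $0.0611$.
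\end{IEEEproof}

\section{An achievable rate region for the Gaussian TRC}\label{sec:inner}

Our scheme divides the uplink among several \emph{modes}. A mode is described by a tuple $(\Pi_1,\Pi_2,A_1,A_2,r)$, where $\Pi_i$ and $A_i$ are the power and rate of node $i$, and $r$ is a downlink overhead. For parameters $p_i\ge0$, $a_i>0$ and $q>0$, we use four kinds.
\begin{itemize}
\item \emph{Solo:} one node has $\Pi_i=p_i$ and $A_i=C(p_i)$, the other is silent, and $r=0$.
\item \emph{Lattice:}
\[
\Pi_i=p_i,\qquad A_i=\left[\frac12\ln\frac{a_i^2p_i}{1+\sum_j(a_j-1)^2p_j}\right]^+,\qquad r=0.
\]
\item \emph{Quantization:}
\[
\Pi_i=p_i,\qquad A_i=C\Big(\frac{p_i}{1+q}\Big),\qquad r=C(1/q).
\]
\item \emph{Feedback:} with $N=2+2q+p_1+p_2$,
\[
\Pi_i=\frac{p_i}2-\frac{p_i^2}{4N},\qquad A_i=\frac12C(p_i),\qquad r=\frac12C(1/q).
\]
\end{itemize}
A \emph{mixture} is a finite convex combination of such tuples.

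\begin{theorem}\label{th:inner}
If a mixture satisfies $\Pi_i\le P_i$ for $i=1,2$, then the capacity region contains every pair with
\[
0\le R_i\le\min\{A_i,\,D_i-r\},\qquad i=1,2.
\]
\end{theorem}

The lattice mode with $p_i=P_i$ and $a_1=a_2=1+1/(P_1+P_2)$ gives the region of \cite[Theorem 1]{NCL}. Our region therefore contains that one, and its gap also vanishes at high SNR. The main result of the paper bounds the gap uniformly.

\begin{theorem}\label{th:gap}
For all channel parameters, the capacity region contains the following pairs.

\noindent a) $R_i=[\bar R_i-0.08317]^+$, $i=1,2$. Hence $\Gamma\le0.08317$ nat, which is less than $0.12$ bit.

\noindent b) $R_i=\min\{[C(P_i)-\frac1{4e}]^+,D_i\}$, $i=1,2$. This pair needs only solo and lattice modes, and so needs no adaptation.
\end{theorem}

We prove Theorem \ref{th:inner} in the first two subsections and Theorem \ref{th:gap} in the third.

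\subsection{Schemes for the uplink}

We describe each mode on a segment of length $\ell$. Codes of positive rate run slightly below their nominal rates, and $\eta$ denotes a positive quantity that can be made arbitrarily small. In each mode, the relay obtains an index, and each source node forms a list that contains this index with probability tending to one. We give the lists of node 2; those of node 1 are symmetric. Codebooks and dithers are drawn independently for different messages.

\vspace{2mm}{\bf Solo and lattice modes}\vspace{2mm}

In a solo mode, the relay decodes a Gaussian code, and the index is the message. For the lattice mode, we use the following result. It is the decoding of the first sum in \cite[Theorem 1 and proof of Theorem 2]{ZG}, with gains $h_i=\sqrt{p_i}$, unit power, integer coefficients $(1,1)$, scalings $\beta_i=a_ih_i$ and receiver factor $1$.

\begin{lemma}[Zhu and Gastpar]
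Suppose that both lattice rates $A_i$ are positive. At any smaller rates, there are dithered lattice codes of powers at most $p_i+o(1)$ for which the relay can decode, with vanishing error probability, a sum $\tilde{\bv t}_1+\tilde{\bv t}_2$. Given the dithers, $\tilde{\bv t}_i$ is an injective function of the message of node $i$.
\end{lemma}

The index is this sum, and either message together with the index determines the other. If one lattice rate is zero, a solo mode does at least as well, because $a^2p\le(1+p)(1+(a-1)^2p)$. In both modes, node 2 lists the indices compatible with its own message. There are at most $e^{\ell A_1}$ of them.

\vspace{2mm}{\bf Quantization mode}\vspace{2mm}

The nodes use i.i.d.\ Gaussian codebooks of powers $p_i$. Averaged over these, $\bv Y_R$ is i.i.d.\ $\mathcal N(0,v)$ with $v=1+p_1+p_2$. Let $U=Y_R+Q$ be the test channel with independent noise $Q\sim\mathcal N(0,q)$. The relay applies the likelihood encoder \cite{SCP}, which has the following property by soft covering.

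\begin{lemma}[\cite{SCP}]\label{lem:soft}
Draw $\lceil e^{\ell(I(U;Y_R)+\eta)}\rceil$ words $\bv U(k)$ with i.i.d.\ $\mathcal N(0,v+q)$ entries. Choose $K$ with probability proportional to $p_{Y_R|U}(\bv Y_R|\bv U(k))$. Averaged over the codebook, the law of $(\bv Y_R,\bv U(K))$ is within $o(1)$ in total variation of that of $(\bv Y_R,\bv Y_R+\bv Q)$.
\end{lemma}

The choice of $K$ depends on the sources only through $\bv Y_R$. We may therefore treat $\bv U=\bv U(K)$ as $\bv Y_R+\bv Q$, jointly with the messages and the source codebooks.

For jointly Gaussian $(S,T)$, call two vectors \emph{matched} if their information density is at least $\ell(I(S;T)-\eta)$. A jointly i.i.d.\ pair is matched with probability tending to one. An independent pair with the same marginals is matched with probability at most $e^{-\ell(I(S;T)-\eta)}$.

The index is $K$, and node 2 lists all $k$ for which $\bv U(k)$ is matched to $\bv X_2$. By Markov's inequality, with probability tending to one the list has size at most $e^{\ell(L+\eta)}$, where
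\begin{equation}
L=I(U;Y_R)-I(U;X_2)=C\Big(\frac{p_1}{1+q}\Big)+C(1/q).\label{eq:list}
\end{equation}
This equals $A_1+r$. Once it knows $K$, node 2 decodes its partner's message from $\bv U-\bv X_2=\bv X_1+\bv Z_R+\bv Q$.

\vspace{2mm}{\bf Feedback mode}\vspace{2mm}

This mode occupies two segments of length $\ell$. Node $i$ maps its message to a word $\bv G_i$ of an i.i.d.\ $\mathcal N(0,p_i)$ codebook of nominal rate $C(p_i)$. In the first segment it sends $\bv G_i/\sqrt2$. The relay quantizes
\[
\bv Y_R=(\bv G_1+\bv G_2)/\sqrt2+\bv Z_R
\]
to $\bv U$ as in Lemma \ref{lem:soft}, and the first index is $K$. By (\ref{eq:list}) with $p_1/2$ in place of $p_1$, the first list has exponent $J+C(1/q)$, where $J=C\big(\frac{p_1}{2(1+q)}\big)$.

The second segment is sent after both nodes have learned $K$. Put $\beta_i=\sqrt2\,p_i/N$, so that $\beta_iU$ is the linear least-squares estimate of $G_i$. The nodes send
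\[
\bv X_1'=(\bv G_1-\beta_1\bv U)/\sqrt2,\qquad \bv X_2'=-(\bv G_2-\beta_2\bv U)/\sqrt2.
\]
The power of $\bv X_i'$ tends in probability to $\frac12(p_i-p_i^2/N)$. The average over both segments is therefore $\Pi_i$.

The relay knows $\bv U$ and removes it, obtaining $\bv Y'=(\bv G_1-\bv G_2)/\sqrt2+\bv Z_R'$. Then
\[
\frac{\bv Y_R+\bv Y'}{\sqrt2}=\bv G_1+\frac{\bv Z_R+\bv Z_R'}{\sqrt2},\qquad
\frac{\bv Y_R-\bv Y'}{\sqrt2}=\bv G_2+\frac{\bv Z_R-\bv Z_R'}{\sqrt2}.
\]
These are two channels with unit noise, so the relay decodes both messages. The message pair is the second index.

Node 2 lists only those messages of node 1 whose codewords are matched to $\bv U-\bv G_2/\sqrt2$. Wrong codewords are independent of this vector, and the relevant mutual information is $J\le C(p_1)$. The second list thus has exponent $C(p_1)-J$. The two exponents add up to $C(p_1)+C(1/q)$ over $2\ell$ channel uses, which is again $A_1+r$ per use.

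\subsection{Downlink phase}

We first arrange that $A_i=R_i$. In any mode, $A_1$ can be lowered continuously to zero without changing $A_2$ or $r$ and without raising either power. In a lattice mode we use a smaller code, and in the other modes we lower $p_1$. The same holds for $A_2$. After mixing in a small fraction of silence, we may also assume that $\Pi_i<P_i$ and $A_i+r<D_i$.

Transmission takes $B$ blocks of length $n$, each divided among the modes in the proportions of the mixture. In block $b+1$, the relay broadcasts the tuple of all indices that it obtained in block $b$. A feedback transmission that starts in block $b$ has its second segment in block $b+2$. Thus half of the time of a feedback mode in each block carries first segments, and half carries second segments. No new messages start in the last three blocks, a loss that vanishes as $B\to\infty$.

In each block, the relay assigns to every possible tuple a fresh i.i.d.\ Gaussian word of power slightly below $P_R$. Node 2 searches the product of its lists for a word jointly typical with its received vector. This product has at most $e^{n(A_1+r+\eta)}$ elements. Both it and the transmitted tuple are independent of the current downlink codebook. Since $A_1+r<D_1$, the search succeeds with probability tending to one. The same argument applies to node 1.

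We analyze each step as if all earlier decisions were correct, and take a union bound over the finitely many steps. A transmitter that is about to violate its power constraint falls silent, an event of vanishing probability. Finally, the codebooks, the dithers and the randomness of the relay can be fixed by averaging. This proves Theorem \ref{th:inner}.

\subsection{Gap of the achievable rate region}

For $x>0$, let $\varphi(x)=\max_{p\ge0}\{C(p)-xp/2\}$. This is $\frac12(x-1-\ln x)$ for $x\le1$ and zero for $x\ge1$. Put
\[
c=\frac{e-2}{e(e-1)}=0.15378\ldots,\qquad \kappa=\frac1{2e^2(e-1)}=0.03938\ldots.
\]

\begin{lemma}\label{lem:phi}
For $0<x\le1$, the following hold.

\noindent a) $(x-c)\varphi(x)\le\kappa$.

\noindent b) $\varphi(x)\le1.005\,e^{-4.6x}$, provided that $x\ge\frac14$.

\noindent c) $(1.25-x)^2/x\ge12.8\,\varphi(x)-0.25$.
\end{lemma}

\begin{IEEEproof}
a) Twice the derivative of the left side is $2x-2-\ln x-c+c/x$. This function is strictly convex and vanishes at $1/e$ and at $1$. So the left side is largest at $1/e$, where it equals $\kappa$.

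b) The derivative of $e^{4.6x}\varphi(x)$ has the sign of $m(x)=4.6(x-1-\ln x)+1-1/x$. We have $x^2m'(x)=4.6x^2-4.6x+1$. Hence $m$ is largest either at the smaller root $0.3194\ldots$, where $m<-0.01$, or at $1$, where $m=0$. Thus $e^{4.6x}\varphi(x)$ decreases, and its value at $\frac14$ is $1.0047\ldots$.

c) The difference of the two sides is $1.5625/x+4.15-5.4x+6.4\ln x$, with derivative $-(5.4x^2-6.4x+1.5625)/x^2$. It is smallest either at the smaller root $0.3439\ldots$, where it exceeds $0.004$, or at $1$, where it equals $0.3125$.
\end{IEEEproof}

We now prove Theorem \ref{th:gap}. For part a), set $g=0.08317$. If some $\bar R_i\le g$, a solo mode suffices. Otherwise it is enough to find, for every $\eta>0$, a mixture with
\begin{equation}
\Pi_i\le P_i+\eta,\qquad A_i\ge C(P_i)-g-\eta,\qquad r\le g+\eta.\label{eq:target}
\end{equation}
Indeed, a little silence then restores the power constraints, and Theorem \ref{th:inner} applies. For part b), we seek (\ref{eq:target}) with $g=\frac1{4e}$ among mixtures of solo and lattice modes, all of which have $r=0$.

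Suppose that (\ref{eq:target}) cannot be met for some $\eta$. By the separating hyperplane theorem, there are $w_i,\mu_i,\lambda\ge0$ such that every available mode satisfies
\begin{equation}
\sum_i(w_iA_i-\mu_i\Pi_i)-\lambda r<\sum_i\big(w_i[C(P_i)-g]-\mu_iP_i\big)-\lambda g.\label{eq:sep}
\end{equation}
We reach a contradiction by testing the modes in turn.

\vspace{2mm}{\bf Step 1: Solo modes}\vspace{2mm}

Let one node send alone at its full power. Then (\ref{eq:sep}) shows that the other node $i$ has
\[
w_iC(P_i)-\mu_iP_i>(w_1+w_2+\lambda)g.
\]
So both $w_i$ are positive. Both $\mu_i$ are positive as well, since solo rates are unbounded. Normalize $w_1+w_2=1$, and put $x_i=2\mu_i/w_i$ and $\gamma=(1+\lambda)g$. The last display gives
\begin{equation}
u_i\triangleq w_i\varphi(x_i)>\gamma.\label{eq:u}
\end{equation}
Hence $x_i<1$, and Lemma \ref{lem:phi}a) gives
\begin{equation}
x_i<c+\kappa w_i/\gamma.\label{eq:xup}
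\end{equation}
Also, by (\ref{eq:sep}) and the definition of $\varphi$, every available mode satisfies
\begin{equation}
\gamma<\sum_iw_i\Big(\varphi(x_i)-A_i+\frac{x_i\Pi_i}2\Big)+\lambda r.\label{eq:def}
\end{equation}
By symmetry, let $w_1=\frac12-\epsilon$ and $w_2=\frac12+\epsilon$ with $0\le\epsilon<\frac12$. Write
\[
z_i=w_ix_i,\qquad X=x_1+x_2,\qquad \Delta=z_2-z_1=\epsilon X+\tfrac12(x_2-x_1).
\]

\vspace{2mm}{\bf Step 2: Lattice modes}\vspace{2mm}

For $\nu>0$, choose
\[
a_i=1+\frac{z_i}\nu,\qquad p_i=\frac{\nu}{x_i(\nu+z_i)},
\]
and let $M=1+\sum_i(a_i-1)^2p_i$. Then $a_i^2p_i=(\nu+z_i)/(\nu x_i)$ and $\nu M+\sum_iz_ip_i=\nu+1$. Using $\ln(\nu M)\le\nu M-1$ in (\ref{eq:def}), we obtain
\begin{equation}
2\gamma<z_1+z_2+\nu-1-\sum_iw_i\ln(\nu+z_i).\label{eq:L1}
\end{equation}
Take $\nu=1-w_1z_1-w_2z_2$. The right side becomes
\[
w_1w_2X-w_1\ln(1-w_2\Delta)-w_2\ln(1+w_1\Delta).
\]
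The logarithmic terms vanish at $\Delta=0$, and their sum has derivative
\[
\frac{w_1w_2\Delta}{(1-w_2\Delta)(1+w_1\Delta)},
\]
whose denominator is at least $1-|\Delta|$. With $\psi(t)=-t-\ln(1-t)$, it follows that
\begin{equation}
8\gamma<(1-4\epsilon^2)\big(X+\psi(|\Delta|)\big).\label{eq:L2}
\end{equation}

Suppose that $x_i<b+kw_i$ for both $i$, where $b,k>0$ and $b+k\le\frac23$. Let $s=2b+k-X>0$. Then
\begin{equation}
|x_2-x_1|\le2k\epsilon+s,\qquad|\Delta|\le2(b+k)\epsilon+s/2.\label{eq:spread}
\end{equation}
We have $|\Delta|<\frac23$, and $0\le\psi'\le2$ on $[0,\frac23]$. So $X+\psi(|\Delta|)\le2b+k+\psi(2(b+k)\epsilon)$. Since $\psi(t)\le t^2/(2(1-t))$, (\ref{eq:L2}) implies
\begin{equation}
8\gamma<(2b+k)(1-4\epsilon^2)+2(b+k)^2\epsilon^2(1+2\epsilon)\le2b+k.\label{eq:L3}
\end{equation}
By (\ref{eq:xup}) and $\gamma>0.083$, we may take $b=c$ and $k=\kappa/\gamma$. This gives $8\gamma<2c+\kappa/\gamma$. The two sides are equal at $\gamma=\frac1{4e}$, so
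\begin{equation}
\gamma<\frac1{4e}<0.092.\label{eq:gup}
\end{equation}
For part b), this contradicts $\gamma\ge g$, and the proof of that part is complete. From now on, $g=0.08317$.

\vspace{2mm}{\bf Step 3: Quantization modes}\vspace{2mm}

Setting $\nu=1$ in (\ref{eq:L1}) shows that $z_1+z_2>2\gamma>0.166$. Use the quantization mode with $q=1/20$ and $p_i=1/x_i-1-q$, which is positive since $x_i<\frac23$. Then (\ref{eq:def}) reads
\[
(1+\lambda)g<C(q)-\frac q2(z_1+z_2)+\lambda C(1/q)<0.020246+1.52227\lambda.
\]
Hence $\lambda>0.0437$, and
\begin{equation}
\gamma>0.0868.\label{eq:glow}
\end{equation}

\vspace{2mm}{\bf Step 4: The remaining multipliers are nearly symmetric}\vspace{2mm}

By (\ref{eq:xup}) and (\ref{eq:glow}), we may now take $b=0.154$ and $k=0.454$, so that $s=0.762-X$. Inequality (\ref{eq:L3}) gives
\[
0.6944<0.762(1-4\epsilon^2)+0.74\,\epsilon^2(1+2\epsilon).
\]
The right side decreases on $[0,\frac12]$ and is below $0.69$ at $\epsilon=0.19$. Thus $\epsilon<0.19$, and $|\Delta|<\max_iz_i<\frac13$. Since $\psi(t)/t^2$ increases and $9\psi(\frac13)<0.65$, (\ref{eq:L2}) yields
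\begin{equation}
X>8\gamma+2.77\epsilon^2-0.65\Delta^2.\label{eq:X1}
\end{equation}
In particular, $s<0.14$. By (\ref{eq:spread}) and the inequality $(y+y')^2\le1.8y^2+2.25y'^2$,
\[
0.65\Delta^2\le0.65(1.216\epsilon+s/2)^2\le1.74\epsilon^2+0.37s^2.
\]
So (\ref{eq:X1}) gives $s<0.0676+0.37s^2$. Together with $s<0.14$, this forces $s<0.072$. Then $0.37s^2<0.002$, and
\begin{equation}
X>8\gamma-0.002+\epsilon^2>0.6924+\epsilon^2.\label{eq:X2}
\end{equation}

Let $d=|x_2-x_1|$. From (\ref{eq:spread}) and (\ref{eq:X2}),
\[
d<0.0696+0.908\epsilon-\epsilon^2\le0.09+0.63\epsilon.
\]
The first bound gives $X-d>0.6228-0.908\epsilon+2\epsilon^2>\frac12$, so both $x_i$ exceed $\frac14$. The second bound and the Cauchy--Schwarz inequality give $d^2\le0.67(0.03+\epsilon^2)<X(X-0.66)$. Therefore
\begin{equation}
\frac1{x_1}+\frac1{x_2}=\frac{4X}{X^2-d^2}<\frac4{0.66}<6.08.\label{eq:harm}
\end{equation}
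Lemma \ref{lem:phi}b) and (\ref{eq:X2}) show that
\[
u_1u_2\le\tfrac14(1.005)^2e^{-4.6X}<0.255\,e^{-36.8\gamma}.
\]
By (\ref{eq:u}), $(u_1-\gamma)(u_2-\gamma)>0$, and hence
\begin{equation}
u_1+u_2<\gamma+\frac{0.255\,e^{-36.8\gamma}}\gamma.\label{eq:usum}
\end{equation}

\vspace{2mm}{\bf Step 5: Feedback modes}\vspace{2mm}

Use the feedback mode with $q=1$ and $p_i=1.25/x_i-1$. By (\ref{eq:harm}), $N<9.6$. Since $C(p_i)-x_ip_i/2=\varphi(x_i)-\frac12(0.25-\ln1.25)$, inequality (\ref{eq:def}) becomes
\[
\gamma<\frac{u_1+u_2}2+\frac{0.25-\ln1.25}4-\frac{\sum_iw_ix_ip_i^2}{8N}+\frac{\lambda\ln2}4.
\]
By Lemma \ref{lem:phi}c), $\sum_iw_ix_ip_i^2\ge12.8(u_1+u_2)-0.25$. As $8N<76.8$, we get
\[
\gamma<\frac{u_1+u_2}3+0.01+\frac{\lambda\ln2}4.
\]
Substituting (\ref{eq:usum}) and $\lambda=\gamma/g-1$ shows that $\Phi(\gamma)>0$, where
\[
\Phi(\gamma)=\frac{0.085\,e^{-36.8\gamma}}\gamma-\frac{2\gamma}3+0.01+\frac{\ln2}4\Big(\frac\gamma g-1\Big).
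\]
The function $\Phi$ is convex, and
\begin{align*}
\Phi(0.0868)&<0.04015-0.05786+0.01+0.00757<0,\\
\Phi(0.092)&<0.03129-0.06133+0.01+0.01840<0.
\end{align*}
So $\Phi$ is negative on the whole interval allowed by (\ref{eq:gup}) and (\ref{eq:glow}). This contradiction proves Theorem \ref{th:gap}.

\vspace{2mm}\emph{Remark.} The constant $\frac1{4e}$ in part b) is exact for solo and lattice modes. In a lattice mode, $\sum_ia_i^2p_i\le(1+p_1+p_2)\big(1+\sum_i(a_i-1)^2p_i\big)$. If both rates are positive, this gives $A_1+A_2\le\ln\frac{1+p_1+p_2}2$. Otherwise $A_1+A_2\le C(p_1+p_2)$, and the same bound holds in a solo mode. Since $\ln y\le y/e$, all mixtures of these modes obey
\[
A_1+A_2\le\frac{1+\Pi_1+\Pi_2}{2e}.
\]
This is the time-sharing line for the symmetric channel of \cite{Wilson}. At $P_1=P_2=e-1$ and $D_1=D_2=\frac12$, it leaves a sum-rate gap of $\frac1{2e}$. So part a) cannot be obtained from these two kinds of modes alone.

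\section{Conclusion}\label{sec:concl}

We have shown that both users of any Gaussian TRC can come within $0.12$ bit of the cut-set bound, and within $0.1327$ bit using only non-adaptive lattice and single-user codes. We have also shown that no scheme, adaptive or not, can guarantee a gap of $0.029$ bit. The optimal constant $\Gamma$ is thus known to within a factor of about four. We have not determined its exact value, and the capacity region itself remains open.

\end{document}
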